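\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,natbib}
\usepackage[text={440pt,575pt},centering]{geometry}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\ones}{\mathbf{1}}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\emlt}{\mathrm{eMLT}}
\newcommand{\hmlt}{\mathrm{hMLT}}
\newcommand{\cmlt}{\mathrm{cMLT}}
\newcommand{\mlt}{\mathrm{MLT}}
\newcommand{\tw}{\mathrm{tw}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\col}{col}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\begin{document}
\title[Thresholds of H\"usler--Reiss graphical models]{The maximum likelihood threshold of H\"usler--Reiss graphical models and its complexity}
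\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
H\"usler--Reiss graphical models for multivariate extremes are usually fitted through a Gaussian surrogate of their likelihood. We ask how many observations are needed for the likelihood itself to have a maximum almost surely. For every connected graph, this number is either the number needed by the surrogate or one less, and we compute it for chordal graphs, cycles and wheels. We then determine the complexity of the problem. Deciding whether $n$ observations suffice is complete for the universal theory of the reals. It is coNP-hard for each fixed $n\geq 4$, even on graphs of bounded degree whose surrogate threshold is known. The same results hold for Gaussian graphical models with known variances.
\end{abstract}
\maketitle

\section{Introduction}

How many observations does it take to fit a graphical model by maximum likelihood? For a Gaussian model with graph $G$, the least number that suffices almost surely is the maximum likelihood threshold $\mlt(G)$. \citet{Buhl} bounded it by clique number and treewidth. \citet{Uhler}, \citet{GS} and \citet{BS} studied it through matrix completion and rigidity, and \citet{BDGNST} characterized it by equilibrium stresses. The last of these papers lists the complexity of computing the threshold as an open problem.

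The question is pressing for the extremal graphical models of \citet{EH}, since extreme observations are scarce. Their main parametric family is the H\"usler--Reiss family, which is commonly fitted by maximizing a Gaussian surrogate of the likelihood \citep{HES}. \citet{ACGR} introduced the extremal maximum likelihood threshold $\emlt(G)$, the least dimensionality of a generic variogram for which the surrogate estimator exists. They proved analogues of Buhl's bounds and computed the threshold of the $4$-cycle.

The surrogate discards a constraint. The increments of a H\"usler--Reiss vector are Gaussian on each halfspace, and their means are determined by their variances. \citet{HD} characterized existence of the maximum likelihood estimator (MLE) in a larger exponential family, without this constraint and without a graph. To our knowledge, the threshold of the graphical model itself has not been studied. We denote it by $\hmlt(G)$.

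Our first result, Theorem~\ref{thm:sandwich}, states that
\[
\emlt(G)\leq \hmlt(G)\leq \emlt(G)+1
\]
for every connected graph. Since $n$ centered observations have dimensionality at most $n-1$, the upper bound is the sample size needed by the surrogate. Thus every upper bound on $\emlt(G)$ also certifies existence of the true MLE. Both values occur. A wheel, for instance, needs four observations if it has at most six vertices, and three if it is larger.

Our main results show that no efficient rule decides between the two values, unless P${}={}$NP. By Theorem~\ref{thm:np}, deciding whether $\hmlt(G)\leq n$ is coNP-hard for each fixed $n\geq4$. By Theorem~\ref{thm:complete}, it is $\forall\RR$-complete when $n$ is part of the input. The question is therefore exactly as hard as deciding that a system of polynomial equations has no real solution. The models involved are specified by an undirected graph alone, with no colors or latent variables. Theorem~\ref{thm:corr} gives the same results for Gaussian graphical models with known variances. We do not settle the complexity of $\mlt(G)$ or $\emlt(G)$ themselves.

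The proofs rest on one observation. The surrogate estimator fails to exist when the centered data carry a positive semidefinite stress. For the true estimator to fail, an observation must in addition lie in the span of the entrywise products of vectors in the kernel of that stress. This requires a large kernel, so it acts as a rank constraint. We use it first to express that two Boolean choices exclude each other, and then to confine an orthogonal representation of a graph to $\RR^3$.

Section~\ref{sec:prelim} introduces the likelihood and stresses. Section~\ref{sec:exist} contains the existence criteria, the bounds and the examples. The two hardness proofs occupy Sections~\ref{sec:np} and~\ref{sec:complete}, and Section~\ref{sec:corr} treats the Gaussian case. The Appendix proves membership in $\forall\RR$.

\section{Preliminaries}\label{sec:prelim}

Throughout, $G=([d],E)$ is a connected graph with $d\geq2$. We use standard facts on dimension, choice, generic smoothness and growth in semialgebraic geometry \citep{BCR}.

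\subsection{The H\"usler--Reiss likelihood}
Let $\UU_G$ be the space of symmetric matrices $\Theta$ with $\Theta\ones=0$ and $\Theta_{ij}=0$ for all nonedges. The H\"usler--Reiss graphical model is parameterized by the set $\UU_G^+$ of positive semidefinite (PSD) matrices of rank $d-1$ in $\UU_G$. Let $\Theta^{(d)}$ be $\Theta$ without its last row and column. Let $\Sigma=\Sigma(\Theta)$ be the inverse of $\Theta^{(d)}$, padded with zeros to size $d\times d$, and put $\mu=\frac12\diag(\Sigma)$. On exponential margins, the exponent measure $\Lambda_\Theta$ has density
\[
\lambda(\y)=(2\pi)^{-(d-1)/2}\det(\Theta^{(d)})^{1/2}\exp\big(-y_d-\tfrac12(\y+\mu)^\top\Theta(\y+\mu)\big),
\]
see \citet{EH} and \citet{HES}. The H\"usler--Reiss distribution has density $\lambda/\Lambda_\Theta(\mathcal L)$ on $\mathcal L=\{\y:\max_i y_i>0\}$. The normalizing constant is continuous in $\Theta$ and lies in $[1,d]$. Up to a constant, the log-likelihood of $\y_1,\dots,\y_n$ is
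\[
\ell(\Theta)=\frac n2\log\det\Theta^{(d)}-\frac12Q(\Theta)-n\log\Lambda_\Theta(\mathcal L),\qquad
Q(\Theta)=\sum_{k=1}^n(\y_k+\mu)^\top\Theta(\y_k+\mu).
\]

\begin{defi}
The \emph{H\"usler--Reiss maximum likelihood threshold} $\hmlt(G)$ is the least $n\geq1$ such that $\ell$ attains its maximum on $\UU_G^+$ for almost all $\y_1,\dots,\y_n$.
\end{defi}

Adding a multiple of $\ones$ to an observation does not change $Q$, so we may let the data range over all of $\RR^d$. Null sets refer to Lebesgue measure. Every H\"usler--Reiss distribution has the same null sets in $\mathcal L$.

\subsection{Configurations and stresses}
A \emph{configuration of width $n$} is a $d\times n$ matrix $X$ with first column $\ones$. Its rows $x_1,\dots,x_d\in\RR^n$ represent points of $\RR^{n-1}$. It is \emph{generic} if the entries outside the first column are algebraically independent over $\mathbb Q$, which holds for almost all $X$. A \emph{stress} of $(G,X)$ is a matrix $\Omega\in\UU_G$ with $\Omega X=0$.

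For a subspace $K\subseteq\RR^d$, let $K^2$ be the span of the entrywise products of pairs of vectors in $K$. A vector $f$ is \emph{linear on} $C\subseteq[d]$ if $f_C$ lies in the column space $\col X_C$ of the rows indexed by $C$. Generic configurations have two properties that we use repeatedly.
\begin{enumerate}
\item[(G1)] Any $n$ rows are independent. Hence a set $A$ of $n+1$ vertices supports a vector $\delta_A\neq0$ with $\delta_A^\top X=0$. It is unique up to scale, and its entries on $A$ are nonzero.
\item[(G2)] Any $\binom{n+1}2$ or fewer of the matrices $x_ix_i^\top$ are independent. Equivalently, $\dim(\col X_C)^2=\min\{\#C,\binom{n+1}2\}$.
\end{enumerate}
By (G1), the row of a stress vanishes at a vertex of degree less than $n$. At a vertex of degree $n$ it is a multiple of $\delta_A$, where $A$ is the closed neighborhood.

The threshold $\emlt(G)$ of \citet{ACGR} is the least $r$ such that the squared edge lengths of almost every point configuration in $\RR^r$ extend to a strictly conditionally negative definite matrix. The following form of semidefinite duality is well known.

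\begin{lemma}\label{lem:dual}
We have $n>\emlt(G)$ if and only if almost no configuration of width $n$ has a nonzero PSD stress.
\end{lemma}
\begin{proof}
Let $S$ be the Gram matrix of the vectors $x_i-x_d$. The squared edge lengths are the pairings of $S$ with a basis of $\UU_G$. An extension exists if and only if some matrix that is positive definite on the first $d-1$ coordinates, and zero elsewhere, has the same pairings. By separation, this fails exactly when a nonzero PSD matrix $\Omega\in\UU_G$ has $\tr(\Omega S)=0$, that is, $\Omega X=0$. Deleting a column of $X$ preserves stresses, which gives monotonicity in $n$.
\end{proof}

\citet{BDGNST} prove that $\mlt(G)-1$ is the least dimension in which no generic point configuration has a nonzero PSD stress. Their theorem and Lemma~\ref{lem:dual} give at once the identity $\emlt(G)=\mlt(G)-1$ conjectured by \citet{ACGR}.

\section{Existence of the Maximum Likelihood Estimator}\label{sec:exist}

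We encode the data by the pair
\[
X=(\ones,\ \y_1-\y_n,\ \dots,\ \y_{n-1}-\y_n),\qquad \y=\y_n.
\]
An \emph{obstruction} for $(X,\y)$ is a nonzero PSD stress $\Omega$ of $(G,X)$ with $\y\in(\ker\Omega)^2$. Write $T(\Theta)=\tr\Theta^{(d)}$.

\begin{prop}\label{prop:necessary}
The following are equivalent:
\begin{enumerate}
\item[(a)] the MLE does not exist;
\item[(b)] $\ell$ is unbounded above;
\item[(c)] for some $c$, the function $T$ is unbounded on $\{\Theta\in\UU_G^+:Q(\Theta)\leq c\}$.
\end{enumerate}
If they hold, then $(X,\y)$ has an obstruction.
\end{prop}
\begin{proof}
By Cauchy--Schwarz, for $i\neq d$,
\[
Q(\Theta)\geq\frac{(y_i-y_d+\Sigma_{ii}/2)^2}{\Sigma_{ii}}\geq\frac{\Sigma_{ii}}4+y_i-y_d.
\]
So $\Sigma$ is bounded wherever $Q$ is. Under (c), the eigenvalues of $\Theta^{(d)}$ are thus bounded away from zero while their sum is unbounded. This gives (b), and hence (a).

If (c) fails, then $h(s)=\inf\{Q(\Theta):T(\Theta)\geq s\}$ tends to infinity. This function is semialgebraic, so $h(s)\geq s^\varepsilon$ for some $\varepsilon>0$ and all large $s$. Moreover $\ell\leq\frac{n(d-1)}2\log T-\frac12Q$. On a superlevel set of $\ell$ we therefore get bounds on $T$, then on $Q$, and then on $\Sigma$. The superlevel set is compact, and the MLE exists.

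Finally, take a sequence with $Q$ bounded and $T\to\infty$. Along a subsequence, $\Theta/T\to\Omega\neq0$ and $\Sigma\to\Sigma_0$. From $\tr(\Theta\Sigma)=d-1$ we get $\Omega\Sigma_0=0$. From $Q/T\to0$ we get $\y_k+\frac12\diag(\Sigma_0)\in K:=\ker\Omega$ for all $k$. Taking differences gives $\Omega X=0$. Since $\Sigma_0$ is PSD with range in $K$, its diagonal lies in $K^2$. Also $K\subseteq K^2$, because $\ones\in K$. Hence $\y\in K^2$.
\end{proof}

By (c), the data without an MLE form a semialgebraic set, and Fubini's theorem applies to it. To find such data we move along a ray.

\begin{lemma}\label{lem:ray}
Let $\Omega\neq0$ be a PSD stress of $(G,X)$ with kernel $K$, and let $\Theta\in\UU_G^+$. Let the columns of $B$ be a basis of $\{f\in K:f_d=0\}$, and put
\[
\Sigma_\infty=B(B^\top\Theta B)^{-1}B^\top.
\]
If $\y+\frac12\diag(\Sigma_\infty)\in K$, then the MLE does not exist.
\end{lemma}
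\begin{proof}
Block inversion gives $\Sigma(\Theta+t\Omega)=\Sigma_\infty+O(1/t)$ as $t\to\infty$. So each $\y_k+\mu(\Theta+t\Omega)$ is a fixed vector of $K$ plus $O(1/t)$. Hence $Q(\Theta+t\Omega)$ is bounded, and Proposition~\ref{prop:necessary}(c) holds.
\end{proof}

\begin{thm}\label{thm:sandwich}
The MLE exists almost surely if $n>\emlt(G)$, and it fails to exist with positive probability if $n<\emlt(G)$. In particular,
\[
\emlt(G)\leq\hmlt(G)\leq\emlt(G)+1,
\]
and $n$ observations suffice almost surely if and only if $n\geq\hmlt(G)$.
\end{thm}
\begin{proof}
The first claim follows from Lemma~\ref{lem:dual} and Proposition~\ref{prop:necessary}. Let $n<\emlt(G)$. The configurations $(X,z)$ of width $n+1$ that have a nonzero PSD stress form a semialgebraic set of positive measure. On some nonempty open subset we can choose such a stress $\Omega(X,z)$ smoothly and with constant rank.

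Fix $\Theta\in\UU_G^+$. Then $\Sigma_\infty(X,z)$ is smooth, and replacing $\Theta$ by $\Theta/\varepsilon$ multiplies it by $\varepsilon$. By Lemma~\ref{lem:ray}, there is no MLE on the image of
\[
(X,z)\longmapsto\big(X,\ z-\tfrac\varepsilon2\diag\Sigma_\infty(X,z)\big).
\]
For small $\varepsilon$ this map is a local diffeomorphism near any chosen point, so its image contains an open set.
\end{proof}

For $n=\emlt(G)$ we need a partial converse to Proposition~\ref{prop:necessary}. Call a vector \emph{local} if its support lies in the closed neighborhood of a vertex of $G$.

\begin{defi}
A nonzero PSD stress $\Omega$ is \emph{spanning} if $(\ker\Omega)^2=\RR^d$ and the range of $\Omega$ is spanned by local vectors.
\end{defi}

\begin{prop}\label{prop:sufficient}
If $(G,X)$ has a spanning stress, then the MLE does not exist for a nonempty open set of $\y$. Thus $\hmlt(G)>n$ if this happens for a set of positive measure of configurations of width $n$.
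\end{prop}
\begin{proof}
Keep the notation of Lemma~\ref{lem:ray}, and let $W=K^\perp$ be the range of $\Omega$. It suffices to show that the map $\Theta\mapsto\diag(\Sigma_\infty)$ from $\UU_G^+$ to $\RR^d/K=W^*$ is a submersion. For $u\in W$ put $A_u=B^\top\diag(u)B$, and let $M=B^\top\Theta B$. Then $u^\top\diag(\Sigma_\infty)=\tr(A_uM^{-1})$.

If $u\in W$ is supported in the closed neighborhood of $k$, then
\[
S_u=\sum_{j\neq k}u_j(\bfe_j-\bfe_k)(\bfe_j-\bfe_k)^\top
\]
lies in $\UU_G$. For $f\in K$ we have $f^\top S_uf=\sum_ju_jf_j^2$, since $u$ is orthogonal to $f$ and $\ones$. By linearity, every $u\in W$ has some $S_u\in\UU_G$ with $B^\top S_uB=A_u$.

The derivative of $\tr(A_uM^{-1})$ in the direction $S_u$ is $-\tr\big((A_uM^{-1})^2\big)$, which vanishes only if $A_u=0$. In that case $u$ is orthogonal to $K^2=\RR^d$, because $K=\col B+\RR\ones$. So no nonzero $u\in W$ annihilates the image of the differential.
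\end{proof}

Let $q(G)$ be the clique number and $\tw(G)$ the treewidth.

\begin{cor}\label{cor:chordal}
Trees have $\hmlt(G)=1$. If $q(G)\geq3$, then $q(G)\leq\hmlt(G)\leq\tw(G)+1$. In particular, $\hmlt(G)=q(G)$ for every chordal graph that is not a tree.
\end{cor}
\begin{proof}
A nonzero PSD stress of a tree has nonnegative edge weights, so its kernel satisfies $f_i=f_j$ on some edge. An obstruction then requires $y_i=y_j$. If $A$ is a largest clique and $n=\#A-1\geq2$, then $\delta_A\delta_A^\top$ is spanning by (G2). The upper bound follows from Theorem~\ref{thm:sandwich} and the inequality $\emlt(G)\leq\tw(G)$ of \citet{ACGR}.
\end{proof}

\begin{ex}\label{ex:wheel}
Let $G$ be a cycle and $n=2$, or a wheel and $n=3$. Then $\mlt(G)=n+1$ by \citet{BDGNST}, who prove that $\mlt(G)$ equals the generic completion rank whenever that rank is at most four. So $\emlt(G)=n$.

The vertices on the cycle have degree $n$. By (G1), a nonzero stress at a generic configuration has a nonzero row at each of them. Consecutive closed neighborhoods share $n$ vertices, so the kernel is $\col X$. By (G2), almost no data have an obstruction if $d>\binom{n+1}2$. For a wheel with $d\leq6$, every nonzero PSD stress is spanning. Thus $\hmlt(G)=2$ for cycles with $d\geq4$, while wheels have $\hmlt(G)=4$ for $d\leq6$ and $\hmlt(G)=3$ for $d\geq7$.
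\end{ex}

\section{Hardness for a Fixed Number of Observations}\label{sec:np}

Let $n\geq4$. We assemble graphs by gluing cliques along deleted edges, in the manner of the $2$-sums used in rigidity theory. Start with a graph $F$ in which some edges are designated as \emph{ports}, and attach pieces of two kinds.
\begin{itemize}
\item A \emph{link} between disjoint ports $u_1u_2$ and $u_6u_7$ adds vertices $u_3,u_4,u_5$ and cliques $A_1,\dots,A_5$. The clique $A_j$ consists of $u_j,u_{j+1},u_{j+2}$ and $n-2$ new \emph{private} vertices.
\item A \emph{cap} on a port adds a clique that consists of the port and $n-1$ new private vertices.
\end{itemize}
To obtain $G$, delete all ports and all pairs $u_ju_{j+1}$ of all links. Below, $A$ ranges over the added cliques, which have size $n+1$.

\begin{lemma}\label{lem:link}
Let $X$ be generic of width $n$.
\begin{enumerate}
\item[(i)] The stresses of $G$ are the matrices $\Omega=\Omega_F+\sum_At_A\delta_A\delta_A^\top$ that vanish on the deleted pairs, where $\Omega_F$ is a stress of $F$. Such a matrix is PSD if and only if $\Omega_F$ is PSD and all $t_A\geq0$. Its range is then spanned by the range of $\Omega_F$ and the $\delta_A$ with $t_A>0$.
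\item[(ii)] In each link, the five coefficients $t_A$ are all zero or all nonzero. In the second case, the ratio of the entries that the link contributes at its two ports is a nonzero rational function of its points. This function is not constant in the private points.
\item[(iii)] Fix the points of $F$, a real number $\alpha\neq0$ and a sign. For a nonempty open set of positions of the new points of a link, there are coefficients $t_A>0$ that cancel on its four inner deleted pairs, contribute $\alpha$ at the first port, and contribute an entry of the given sign at the second. Likewise, a cap can contribute $\alpha$ with a positive coefficient.
\item[(iv)] Let $\Omega$ be PSD. If $(\ker\Omega_F)^2=\RR^{V(F)}$, then $(\ker\Omega)^2=\RR^d$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The row of a stress at a private vertex of $A$ is a multiple of $\delta_A$. Subtract a multiple of $\delta_A\delta_A^\top$ that clears one such row. By (G1), this clears all private rows of $A$. After doing so for each $A$, row $u_j$ of a link is supported on $u_{j-2},\dots,u_{j+2}$ for $j=3,4,5$. If $n\geq5$, these three rows vanish.

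If $n=4$, each is a multiple of the dependency on its five points, so they all vanish or none does. In the latter case, symmetry of the remaining matrix $R$ gives
\[
\frac{R_{u_3u_4}}{R_{u_3u_5}}\cdot\frac{R_{u_4u_5}}{R_{u_4u_3}}\cdot\frac{R_{u_5u_3}}{R_{u_5u_4}}=1.
\]
Each factor is a ratio of two entries of one dependency. The first is a nonconstant function of $x_{u_1}$, and the others do not involve $x_{u_1}$. This contradicts genericity. So $R$ is a stress of $F$.

Because of the private vertices, the map $f\mapsto(f_{V(F)},(\delta_A^\top f)_A)$ is onto. This gives the claims on semidefiniteness and range.

(ii), (iii) Each inner deleted pair lies in exactly two cliques, so it determines the ratio of two consecutive coefficients. By moving private points we can prescribe the signs of $\delta_A$ at the nonprivate vertices of $A$. Indeed, given a vector $\delta$ on $A$ with zero sum and $\delta_a\neq0$ at a private vertex $a$, put $x_a=-\sum_{j\neq a}\delta_jx_j/\delta_a$. The signs persist under small perturbations. We can thus choose the signs of the entries of $\delta_{A_j}\delta_{A_j}^\top$ at $u_ju_{j+1}$ and $u_{j+1}u_{j+2}$ freely. This proves (iii), and shows that the ratio in (ii) takes both signs.

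(iv) Let $K=\ker\Omega$ and $u\perp K^2$. Then $u\perp K$, so $u=u_F+\sum_Ac_A\delta_A$ with $u_F$ in the range of $\Omega_F$. For two private vertices $a,b$ of $A$, the vector $\delta_{A,b}\bfe_a-\delta_{A,a}\bfe_b$ lies in $K$. Pairing $u$ with the products of this vector and the columns of $X$ gives $c_A\delta_{A,a}\delta_{A,b}(x_a-x_b)=0$. So $u=u_F$. Since $K$ projects onto $\ker\Omega_F$, we conclude that $u=0$.
\end{proof}

A \emph{book} consists of a clique on $n$ vertices $b_1,\dots,b_n$, its \emph{spine}, and further vertices called \emph{pages}, each adjacent to the whole spine. The \emph{entry} and \emph{exit} of a page $a$ are the edges $ab_1$ and $ab_2$. Let $\delta_a$ be the dependency on $a$ and the spine. By (G1), the stresses of a book are the sums $\sum_at_a\delta_a\delta_a^\top$, and such a sum is PSD exactly when all $t_a\geq0$. Pages, links and caps are \emph{active} if their coefficients are nonzero.

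By (G2), a book with more than $\binom n2$ active pages is almost surely incompatible with an obstruction. We use this to encode the problem of finding a path that avoids forbidden pairs, following the classical reduction of \citet{GMO}.

\begin{thm}\label{thm:np}
Fix $n\geq4$. From a $3$-CNF formula $\varphi$ one can construct in polynomial time a connected graph $G$, of degree bounded in terms of $n$, with $\emlt(G)=n$ and
\[
\hmlt(G)=\begin{cases}n+1&\text{if $\varphi$ is satisfiable,}\\ n&\text{otherwise.}\end{cases}
\]
In particular, deciding whether $n$ observations suffice is coNP-hard.
\end{thm}
\begin{proof}
Let $\varphi$ have $m$ clauses. Two occurrences of literals \emph{conflict} if they lie in the same clause or are complementary. Let $F$ be the disjoint union of edges $p_0,\dots,p_m$ and of one book with $\binom n2+1$ pages for each conflicting pair. Assign one page of this book to one of the two occurrences, and the remaining pages to the other. The ports are the $p_c$ and all entries and exits.

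Put caps on $p_0$ and $p_m$. For each occurrence in clause $c$, order its pages and build a \emph{route}: link $p_{c-1}$ to the first entry, each exit to the next entry, and the last exit to $p_c$. The resulting graph $G$ is connected and has bounded degree.

Consider a stress at a generic $X$ of width $n$. It must vanish on the ports. By Lemma~\ref{lem:link}, each route is therefore entirely active or entirely inactive, and no $p_c$ meets exactly one active route or cap.

Suppose that $\varphi$ is unsatisfiable, and let $\Omega\neq0$ be a PSD stress. If no two active routes conflict, then each clause has at most one active route. The condition at the $p_c$ forces exactly one in every clause, and these satisfy $\varphi$. Hence some book, with vertex set $C$, has all its pages active. Every vector in $\ker\Omega$ is then linear on $C$, so an obstruction requires $\y_C\in(\col X_C)^2$. As $\#C=\binom{n+1}2+1$, this is a null event. Proposition~\ref{prop:necessary} gives $\hmlt(G)\leq n$.

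Next, choose any one occurrence from each clause, and fix generic points on $F$. The two caps and the chosen routes form a chain. Apply Lemma~\ref{lem:link}(iii) along it, choosing the sign at the end of each link opposite to the entry of the next page. For an open set of positions of the remaining points, we obtain a PSD stress $\Omega$ whose active pieces are exactly those of the chain. Thus $\emlt(G)\geq n$. On the other hand, $G$ can be dismantled by deleting vertices of degree at most $n$: first the private vertices, then the other link vertices, then the pages and the rest. So there is no stress in width $n+1$, and $\emlt(G)=n$.

If $\varphi$ is satisfiable, choose true occurrences. In each book the spine and the active pages then have at most $\binom{n+1}2$ vertices together, so $(\ker\Omega_F)^2=\RR^{V(F)}$ by (G2). Each $\delta_A$ is local at a private vertex, and each $\delta_a$ is local at $b_3$. By Lemma~\ref{lem:link}(iv), $\Omega$ is spanning. Proposition~\ref{prop:sufficient} gives $\hmlt(G)>n$, and Theorem~\ref{thm:sandwich} completes the proof.
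\end{proof}

\section{Completeness for the Universal Theory of the Reals}\label{sec:complete}

The class $\exists\RR$ consists of the problems that reduce in polynomial time to the real solvability of a system of polynomial equations and inequalities with integer coefficients. It contains NP, and $\forall\RR$ is the class of its complements.

\begin{thm}\label{thm:complete}
Given a connected graph $G$ and an integer $n$, deciding whether $\hmlt(G)\leq n$ is $\forall\RR$-complete.
\end{thm}

Membership is Proposition~\ref{prop:member}. This section proves hardness. We first encode an $\exists\RR$-hard problem by stresses of rank at most three. We then attach books that prevent all stresses of higher rank from being obstructions.

\subsection{Stresses of rank three}
Let $H$ be a graph whose vertex set $J$ is partitioned into cliques $J_1,\dots,J_b$, called blocks. A \emph{realization in $\RR^r$} assigns a subspace $\Pi_j\subseteq\RR^r$, possibly zero, to each $j\in J$. Adjacent vertices must receive orthogonal subspaces, and the subspaces of each block must span $\RR^r$.

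We rely on a theorem of \citet{DS}: the following problem is $\exists\RR$-complete. Given a propositional formula, decide whether its variables can be replaced by orthogonal projections of $\RR^3$ so that the two arguments of each binary connective commute and the formula evaluates to the identity. Here $\neg P=\mathrm{Id}-P$, $P\wedge P'=PP'$ and $P\vee P'=P+P'-PP'$.

\begin{lemma}\label{lem:ks}
Deciding whether $H$ has a realization in $\RR^3$ is $\exists\RR$-hard. A realization in $\RR^1$ or $\RR^2$ yields one in $\RR^3$.
\end{lemma}
\begin{proof}
For each subformula, form a block of all truth assignments to it and its immediate subformulas that respect its connective. Add a one-element block that declares the whole formula true. Join two assignments if they disagree somewhere.

Projections as above give a realization by taking products. Conversely, take a realization and a subformula $\alpha$. In any block that mentions $\alpha$, the subspaces with $\alpha$ true and those with $\alpha$ false span orthogonal complements. Orthogonality between blocks shows that this splitting is the same in every such block. The resulting projections commute where required and satisfy the formula.

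For $r\leq2$, take a generic unit vector and select those $j$ for which its projection to $\Pi_j$ has squared length above $1/2$. Exactly one vertex of each block is selected, and no two are adjacent. Assign $\RR^3$ to these vertices and $0$ to the others.
\end{proof}

Given $H$, put $w=2\#J+4$, $D_1=J\times[w]$ and $m=\#D_1$. Let $D=D_1\cup D_2$, where $D_2$ is a set of $4m^2$ further vertices, and put
\[
n=wb-1+4m^2,\qquad\rho=\#D-n=m-wb+1.
\]
Thus $1\leq\rho\leq m$. Let $F_0$ be the graph on $D$ whose only nonedges are the pairs $\{(j,s),(j',s')\}$ with $jj'$ an edge of $H$. Fix disjoint subsets $I,I',Z$ of $D_2$ of sizes $\rho,\rho,3$. For generic $X_D$, property (G1) gives:
\begin{equation}\label{eq:zeros}
\text{a nonzero $u\in\RR^D$ with $u^\top X_D=0$ has at most $\rho-1$ zero entries.}
\end{equation}
In particular, a nonzero stress of $F_0$ has a nonzero row indexed by $I$, and hence a nonzero entry in $I\times I'$.

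\begin{lemma}\label{lem:rank}
If $H$ has a realization in $\RR^3$, then for a set of $X_D$ of positive measure, $F_0$ has a nonzero PSD stress whose range projects injectively to $\RR^Z$. Otherwise, for almost all $X_D$, every nonzero PSD stress of $F_0$ has rank at least four.
\end{lemma}
\begin{proof}
Given a realization, consider the $3\times D$ matrices $\phi$ whose column $(j,s)$ lies in $\Pi_j$ for all $j,s$. They form a space of dimension $3wb+3\#D_2=3n+3$. So some $\phi\neq0$ has $\phi X_D=0$, and $\phi^\top\phi$ is a PSD stress of rank at most three. By \eqref{eq:zeros}, its range projects injectively to $\RR^I$, and hence to some three coordinates in $D_2$. Permutations of $D_2$ are automorphisms of $F_0$, so every triple works on a set of the same, necessarily positive, measure.

Now suppose that there is no realization. A PSD stress of rank $r\in\{1,2,3\}$ has the form $\phi^\top\phi$, where $\phi$ has $r$ independent rows. Let $\Pi_j$ be the span of its columns $(j,s)$, $s\in[w]$. These subspaces satisfy the orthogonality conditions, so $\sum_j\dim\Pi_j\leq rb-1$ by Lemma~\ref{lem:ks}. Each $\Pi_j$ varies in a Grassmannian of dimension at most two, and $\phi\ones=0$ determines one column in $D_2$. The possible $\phi$ therefore form a semialgebraic set of dimension at most
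\[
2\#J+w(rb-1)+r(\#D_2-1)=rn-4<r(n-1).
\]
For each of them, $\phi X_D=0$ imposes $r(n-1)$ independent conditions on $X_D$. So the configurations that occur form a null set.
\end{proof}

\subsection{Excluding higher ranks}
Call the $\rho^2$ edges between $I$ and $I'$ \emph{inputs}. Call an edge of $F_0$ \emph{measured} if it is not an input and does not meet $Z$. The number $M$ of measured edges satisfies
\begin{equation}\label{eq:M}
M\geq\binom{\#D-3}2-2m^2.
\end{equation}
Extend $F_0$ to a graph $F$ as follows.
\begin{itemize}
\item For each measured edge $e=ij$, add a book with $\binom n2$ pages, called a \emph{meter}. Its spine has $b_3=i$ and $b_4=j$, and its other vertices are new. Its vertex set $C_e$ has size $\binom{n+1}2$.
\item For each input $p$ and measured edge $e$, add a disjoint clique $R_{ep}$ of size $n+1$, called a \emph{relay}. Choose three disjoint edges in it, named \emph{in}, \emph{out} and \emph{tap}.
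\end{itemize}
We attach three families of links.
\begin{enumerate}
\item For each input $p$, order the relays $R_{ep}$. Link $p$ to the first in-edge, and each out-edge to the next in-edge.
\item In each meter, order the pages and link each exit to the next entry.
\item Link the tap of each $R_{ep}$ to the entry of the first page of the meter $e$. We call these \emph{tap links}.
\end{enumerate}
The ports are exactly the edges that carry a link. The resulting graph $G$ is connected and has polynomial size.

Let $X$ be generic. Clearing the rows of pages and relays shows that a stress of $F$ is a stress $\Omega_0$ of $F_0$ plus one term $t\delta\delta^\top$ for each page and each relay. Indeed, the new spine vertices are left with $n-1$ neighbors, so their rows vanish. As before, the sum is PSD if and only if every term is.

For a stress of $G$, let $s_p$ be the entry of $\Omega_0$ at the input $p$. The equations at the ports determine all coefficients from the vector $s$. Those of the relays $R_{ep}$, and of the links attached to them, are nonzero multiples of $s_p$. Those of the pages of meter $e$, and of the links between them, are nonzero multiples of a linear form $\sum_pc_{ep}s_p$.

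Here $c_{ep}$ is the ratio in Lemma~\ref{lem:link}(ii) for the tap link of $R_{ep}$, times a nonzero factor that involves no private point of a tap link. When all other points are fixed, the $c_{ep}$ are thus nonconstant functions of disjoint sets of variables. So all maximal minors of the $M\times\rho^2$ matrix $(c_{ep})$ are nonzero. If $\Omega_0=0$, the whole stress vanishes. If $\Omega_0\neq0$, then $s\neq0$, and
\begin{equation}\label{eq:active}
\text{all but at most $\rho^2-1$ meters have all their pages active.}
\end{equation}

\begin{lemma}\label{lem:no}
If $H$ has no realization in $\RR^3$, then $\hmlt(G)\leq n$.
\end{lemma}
\begin{proof}
Fix a generic $X$ outside the null set of Lemma~\ref{lem:rank}, and let $\Omega$ be a nonzero PSD stress. Then $K_0=\ker\Omega_0$ has dimension at most $\#D-4$. Let $C$ be the union of $D$ and the $M'$ active meters. By \eqref{eq:M} and \eqref{eq:active}, we have $M'\geq\binom{\#D-3}2-3m^2$. The restriction of $\ker\Omega$ to $C$ lies in
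\[
\widetilde K=\{f\in\RR^C:\ f_D\in K_0\text{ and $f$ is linear on each active meter}\}.
\]

The dimension of $\widetilde K^2$ is that of the span of the quadratic forms $f\mapsto f_c^2$ on $\widetilde K$, for $c\in C$. Those with $c\in D$ lie in the space of quadratic forms on $K_0$, of dimension at most $\binom{\#D-3}2$. Those from the meter on $ij$ lie in a space of dimension $\binom{n+1}2$. This space shares the three independent forms $f_i^2,f_if_j,f_j^2$ with the first one. Hence
\[
\dim\widetilde K^2\leq\binom{\#D-3}2+M'\Big(\binom{n+1}2-3\Big),\qquad\#C=\#D+M'\Big(\binom{n+1}2-2\Big).
\]
The codimension of $\widetilde K^2$ in $\RR^C$ is therefore at least $\#D-3m^2>\rho^2$.

There are finitely many choices of $C$. The subspace $K_0$ contains $\col X_D$, which has codimension $\rho$, so it varies in a family of dimension at most $\rho^2$. For each $C$, the union of the spaces $\widetilde K^2$ is thus a semialgebraic set of positive codimension. Almost no $\y$ has an obstruction, and Proposition~\ref{prop:necessary} applies.
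\end{proof}

\begin{lemma}\label{lem:yes}
If $H$ has a realization in $\RR^3$, then $\hmlt(G)>n$.
\end{lemma}
\begin{proof}
Take a generic $X_D$ and a stress $\Omega_0$ as in Lemma~\ref{lem:rank}, with kernel $K_0$ and range $W_0$. Extend $X_D$ generically to $F$. For each input with $s_p\neq0$, apply Lemma~\ref{lem:link}(iii) along its chain of relays so that all coefficients are positive. Let each of its tap links end with the sign opposite to the entry of the first page that it meets. The first page of every meter then has a positive coefficient, and we continue in the same way through the meter. For an open set of positions of the link vertices, this gives a PSD stress $\Omega$ of $G$ in which all meters are active. By Proposition~\ref{prop:sufficient}, it remains to show that $\Omega$ is spanning.

Its range is spanned by local vectors. Vectors in $W_0$ are local at any vertex of $Z$. The dependency of a page is local at $b_3$, that of a relay at a vertex outside its ports, and each $\delta_A$ at a private vertex.

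Let $K_F=\ker\Omega_F$ and $u\perp K_F^2$. By Lemma~\ref{lem:link}(iv), it suffices to show that $u=0$. The relays are components of $F$, and $u$ vanishes on them by (G2). Since $u\perp K_F$, we can write
\[
u=u_0+\sum_eu_e,\qquad u_0\in W_0,\quad u_e\text{ supported on }C_e,\quad u_e^\top X=0.
\]

For $e=ij$, put $N_e=\sum_cu_{e,c}\,x_cx_c^\top$. If $a\in\RR^n$ is orthogonal to $x_i$ and $x_j$, then the vector with entries $a^\top x_c$ on $C_e$ and zero elsewhere lies in $K_F$. Pairing $u$ with its products with the columns of $X$ gives $N_ea=0$. Also $N_e\bfe_1=X^\top u_e=0$. So $N_e=\alpha_e(x_i-x_j)(x_i-x_j)^\top$ for some $\alpha_e\in\RR$.

Vectors in $K_F$ are linear on each meter, and $K_F$ projects onto $K_0$. The condition $u\perp K_F^2$ therefore says that
\[
N=\diag(u_0)+\sum_{e=ij}\alpha_e(\bfe_i-\bfe_j)(\bfe_i-\bfe_j)^\top
\]
vanishes as a bilinear form on $K_0$.

By \eqref{eq:zeros}, $W_0$ projects injectively to $\RR^I$. Equivalently, $K_0$ projects onto $\RR^{D\setminus I}$, and the same holds for $I'$. For $z\in Z$, choose $f,g\in K_0$ that agree with $\bfe_z$ outside $I$ and outside $I'$, respectively. No measured edge meets $Z$ or joins $I$ to $I'$, so $0=f^\top Ng=u_{0,z}$. As $W_0$ projects injectively to $\RR^Z$, we get $u_0=0$.

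Now $N$ is supported on $D\setminus Z$, and $K_0$ projects onto $\RR^{D\setminus Z}$. Hence $N=0$, and all $\alpha_e$ vanish. Finally, $N_e=0$ implies $u_e=0$ by (G2).
\end{proof}

Lemmas~\ref{lem:ks}, \ref{lem:no} and~\ref{lem:yes} prove the hardness assertion of Theorem~\ref{thm:complete}.

\section{Gaussian Graphical Models with Known Variances}\label{sec:corr}

The tie between means and variances in the H\"usler--Reiss family comes from its standardized margins. Standardizing the margins of a Gaussian model has the same effect on the threshold. Consider the distributions $\mathcal N(0,\Theta^{-1})$ with $\diag(\Theta^{-1})=\ones$ and $\Theta_{ij}=0$ for all nonedges of $G$; see \citet{AZ} for the likelihood geometry of correlation models. Let $\cmlt(G)$ be the maximum likelihood threshold of this model.

\begin{thm}\label{thm:corr}
We have $\mlt(G)-1\leq\cmlt(G)\leq\mlt(G)$. Corollary~\ref{cor:chordal}, Example~\ref{ex:wheel} and Theorems~\ref{thm:np} and~\ref{thm:complete} hold with $\cmlt$ in place of $\hmlt$.
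\end{thm}
\begin{proof}
It suffices to prove the analogues of Proposition~\ref{prop:necessary}, Theorem~\ref{thm:sandwich} and Proposition~\ref{prop:sufficient}, since the later arguments use the likelihood only through these.

Let the observations be the columns of $Y$. Changing signs of variables preserves the model, so assume that the first column is positive. Write $Y=\diag(\y)^{-1/2}X$, where $X$ is a configuration and $\y>0$. This is a smooth change of coordinates. Put $Q(\Theta)=\tr(Y^\top\Theta Y)$ and $T(\Theta)=\tr\Theta$.

The matrices $\Theta^{-1}$ are bounded, so the equivalences of Proposition~\ref{prop:necessary} follow as before. If the MLE does not exist, the same limit gives a nonzero PSD matrix $\Omega'$, zero on nonedges, with $\Omega'Y=0$ and $\Omega'R=0$ for a PSD matrix $R$ with unit diagonal. Hence $\ones\in(\ker\Omega')^2$, and $\diag(\y)^{-1/2}\Omega'\diag(\y)^{-1/2}$ is an obstruction for $(X,\y)$.

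Conversely, let $\Omega\in\UU_G$ be nonzero and PSD, and let the columns of $B$ be a basis of its kernel $K$. Let $\Theta$ be any positive definite matrix that is zero on nonedges. Then
\[
\Sigma_t=(\Theta+t\Omega)^{-1}=\Sigma_\infty+O(1/t),\qquad\Sigma_\infty=B(B^\top\Theta B)^{-1}B^\top.
\]
Let $\Delta_t$ be the diagonal part of $\Sigma_t$. Its limit $\Delta_\infty$ is invertible because $\ones\in K$. The matrices $\Delta_t^{1/2}(\Theta+t\Omega)\Delta_t^{1/2}$ lie in the model. If the columns of $\Delta_\infty^{1/2}Y$ lie in $K$, then $Q$ is bounded along them, so the MLE does not exist.

Suppose that $\Omega$ is a spanning stress of $(G,X)$. Then $u\mapsto B^\top\diag(u)B$ is injective on $\RR^d$. The computation in Proposition~\ref{prop:sufficient}, with $S_u=\diag(u)$, shows that $\Theta\mapsto\diag(\Sigma_\infty)$ is a submersion to $\RR^d$. Its image is an open set of $\y$ without an MLE.

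Finally let $n<\emlt(G)$. Choose a smooth family of nonzero PSD stresses of constant rank on an open set of configurations $(\ones,Y')$ of width $n+1$. Take $\Theta=\Theta_0/\varepsilon+\bfe_d\bfe_d^\top$ with $\Theta_0\in\UU_G^+$. Then $\Sigma_\infty=\ones\ones^\top+\varepsilon\Sigma_\infty'$, where $\Sigma_\infty'$ is the matrix of Lemma~\ref{lem:ray} for $\Theta_0$. For small $\varepsilon$, the map $Y'\mapsto\Delta_\infty^{-1/2}Y'$ is a local diffeomorphism near any chosen point. Its image consists of data without an MLE.
\end{proof}

One observation suffices exactly for trees, by Theorem~\ref{thm:sandwich} and Corollary~\ref{cor:chordal}, since a graph with a cycle has $\emlt(G)\geq2$. Among fixed sample sizes, Theorem~\ref{thm:np} therefore leaves only $n=2$ and $n=3$ open. Our links do not work there, because in these widths they carry additional stresses. It would also be interesting to know whether $\forall\RR$-hardness already holds for some fixed $n$.

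\appendix
\section{Membership in the Universal Theory of the Reals}

We adapt the witness method that \citet{Koiran} used for the dimension of a semialgebraic set. Call a formula over the reals \emph{short} if it has polynomial length, bounded degree and a bounded number of quantifier blocks.

By quantifier elimination \citep[Theorem~14.16]{BPR}, a short formula is equivalent to a quantifier-free one whose integer polynomials have degree and coefficient bit length at most $2^{\mathrm{poly}}$. In particular, a short formula in one variable has constant truth value beyond a computable bound $2^{2^{\mathrm{poly}}}$. Numbers $2^{2^k}$ with polynomial $k$ have short existential definitions, by repeated squaring.

\begin{prop}\label{prop:member}
Deciding whether $\hmlt(G)>n$ is in $\exists\RR$, and likewise for $\cmlt(G)$.
\end{prop}
\begin{proof}
We may assume that $n<d$, as otherwise the answer is no. Let $S_\tau\subseteq\RR^p$, with $p=nd+1$, consist of the pairs of data and a number $c$ for which some $\Theta$ in the model has $Q(\Theta)\leq c$ and $T(\Theta)\geq\tau$. With variables for the inverse and for a square root of the parameter, this set has a short existential definition. By Proposition~\ref{prop:necessary}, we must decide whether $S=\bigcap_\tau S_\tau$ has nonempty interior.

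Let $\widehat S$ be the intersection of the closures of the $S_\tau$. If $S$ has empty interior, then so does $\widehat S$. Otherwise $\widehat S\setminus S$ contains a nonempty open set. On it, the semialgebraic function $z\mapsto\sup\{\tau\geq0:z\in S_\tau\}$, with $\sup\emptyset=0$, is finite. It is therefore bounded on a smaller open set, which contradicts the definition of $\widehat S$.

Suppose that $\widehat S$ has empty interior. Call a tuple $(w_1,\dots,w_{p+2})$ of vectors in $\RR^p$ \emph{bad} if all $z+\varepsilon w_j$ lie in $\widehat S$ for some $z$ and some $\varepsilon>0$. The bad tuples form a set of dimension at most
\[
(p-1)(p+2)+p+1<p(p+2),
\]
and this set has a short definition. Each bad tuple is thus a zero of a nonzero integer polynomial whose degree and bit length are less than $2^k-1$, for a polynomially bounded $k$ that we can compute.

Fix the tuple whose $p(p+2)$ coordinates are $a_1=2^{2^k}$ and $a_{i+1}=a_i^{2^k}$. This substitution turns any such polynomial into a nonzero polynomial in $a_1$ with the same coefficients, and $a_1$ exceeds its roots. So the tuple is not bad when $\widehat S$ has empty interior.

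Let $\Psi(R,\tau)$ be the short existential formula
\[
\exists z,\varepsilon:\quad\|z\|^2\leq R,\quad 1/R\leq\varepsilon\leq R,\quad z+\varepsilon w_j\in S_\tau\text{ for all }j.
\]
If $S$ has nonempty interior, then this formula with $S$ in place of $S_\tau$ holds for all large $R$. It then holds for a computable $R_0=2^{2^{\mathrm{poly}}}$, and so $\Psi(R_0,\tau)$ is true for all $\tau$.

If $S$ has empty interior, then $\Psi(R_0,\tau)$ is false for large $\tau$, since otherwise compactness would make our tuple bad. It is then false for a computable $\tau_0=2^{2^{\mathrm{poly}}}$. Hence $\Psi(R_0,\tau_0)$ is an existential sentence of polynomial length that is true exactly when $S$ has nonempty interior.
\end{proof}

\end{document}
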